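\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\C{{\mathcal C}}
\def\m{{\mathfrak m}}
\def\eps{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{D\'evissage and pro-representability in formal deformation of local actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}: Let a finite group $G$ act on $k[[t]]$ in characteristic $p$, and let $N$ be a normal subgroup. Byszewski conjectured that the deformation functor of the action is smooth over a fibered product of functors attached to $N$ and to $G/N$. We disprove this in every characteristic, even for pro-representable functors. When $p$ divides $|N|$, the conjecture holds for all actions of $G$ exactly when $p$ does not divide $[G:N]$. The main step shows, for every finite group, that pro-representability forces the conductor to be less than $|G|^4$. We also give a form of d\'evissage that is always valid.\\

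\noindent
{\bf R\'esum\'e} : Nous r\'efutons en toute caract\'eristique $p$ la conjecture de d\'evissage de Byszewski pour les d\'eformations d'une action d'un groupe fini $G$ sur $k[[t]]$. Pour un sous-groupe normal $N$ d'ordre divisible par $p$, elle vaut pour toutes les actions de $G$ si et seulement si $[G:N]$ est premier \`a $p$. Nous montrons que la pro-repr\'esentabilit\'e impose un conducteur inf\'erieur \`a $|G|^4$, et nous donnons un d\'evissage toujours valable.

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\C$ be the category of local artinian $W(k)$-algebras with residue field $k$. A {\it local action} of a finite group $G$ is a faithful action on the $k$-algebra $k[[t]]$. Its deformation functor $D_G$ on $\C$ has a versal ring $R_G$, and these functors govern the equivariant deformations of smooth curves (\cite{BM1}). Let $N$ be a normal subgroup and put $Q=G/N$. The group $Q$ acts on $k[[t]]^N=k[[y]]$ and on the functor $D_N$. Restricting to $N$ and dividing by $N$ give morphisms (\cite{BM2}, \cite{By})
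$$\res:D_G\rightarrow D_N^Q,\qquad \ind:D_G\rightarrow D_Q.$$
M\'ezard asked how the three functors are related (see \cite{By}). Byszewski conjectured (\cite{By}, abstract and introduction) that there are a pro-representable functor $F$ and morphisms $D_N^Q\rightarrow F\leftarrow D_Q$ for which $(\res,\ind)$ defines a smooth morphism
\begin{equation}\label{dev}
D_G\longrightarrow D_N^Q\times_F D_Q.
\end{equation}
We then say that {\it d\'evissage holds}. This would allow one to compute $R_G$ along a normal series. The evidence obtained in \cite{By} is the following:
\begin{itemize}
\item the corresponding statement on tangent spaces is true;
\item d\'evissage holds if $|Q|$ is prime to $p$ and $D_N$ is pro-representable;
\item under pro-representability hypotheses, $(\res,\ind)$ has a complete obstruction space described by group cohomology.
\end{itemize}
Our main result shows that, for a wild subgroup $N$, the condition on $|Q|$ is exactly what is needed.

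\begin{theorem}\label{thA}
Let $G$ be a finite group admitting a local action, and let $N$ be a normal subgroup of order divisible by $p$. D\'evissage holds for every local action of $G$ if and only if $[G:N]$ is prime to $p$.
\end{theorem}

Thus the conjecture fails for every $p$-group and every normal subgroup other than $1$ and $G$. We do not classify the pairs $(G,N)$ with $|N|$ prime to $p$, but \S\ref{examples} contains a counterexample of this kind too. The conjecture cannot be saved by assuming pro-representability, nor by allowing more general $F$.

\begin{theorem}\label{thB}
For every $p$ there are a local action of a group $G$ and a normal subgroup $N$ such that $D_G$, $D_N$ and $D_Q$ are pro-representable, and (\ref{dev}) is not smooth for any functor $F$. If $p\neq3$, one can take for $G$ an elementary abelian $p$-group.
\end{theorem}

Theorem \ref{thA} rests on a result about pro-representability itself. Byszewski and Cornelissen \cite{BC} proved that $D_G$ is pro-representable for every action of conductor at most $1$, unless $p=2$ and $G$ is $\Z/2$ or $(\Z/2)^2$. With Kato \cite{BCK}, they added the action of $\Z/5$ of conductor $2$. On these grounds it is suggested in \cite{By} \S1 that pro-representability is a weak assumption. In fact it occurs, for any given group, for only finitely many ramification filtrations.

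\begin{theorem}\label{thC}
Let $G$ be any finite group. If the deformation functor of a local action of $G$ is pro-representable, the conductor of the action is less than $|G|^4$.
\end{theorem}

We begin by studying the automorphisms of a lift. This gives theorem \ref{thC} (\S\ref{bound}) and a criterion for pro-representability in terms of norms (\S\ref{norms}). Theorem \ref{thA} is proved in \S\ref{tame} and \S\ref{wild}, and theorem \ref{thB} in \S\ref{examples}. In \S\ref{coinv} we give a substitute for (\ref{dev}) that needs no hypothesis: up to free variables, $R_G$ is the ring of $Q$-coinvariants of a power series ring over $R_N\widehat\otimes R_Q$. Standard facts on hulls are collected in the Appendix.

\section{Automorphisms of a lift}
Pro-representability means that automorphisms extend along surjections of $\C$ (lemma \ref{hull} i). In this section we draw from this one necessary and one sufficient condition.

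\subsection{Definitions and elementary properties}
For $A\in\C$, put $\Gamma(A)=\Aut_AA[[t]]$ and $\Gamma^0(A)=\ker(\Gamma(A)\rightarrow\Gamma(k))$. A bar denotes reduction modulo $\m_A$. A {\it lift} of the action is a homomorphism $\rho:G\rightarrow\Gamma(A)$ reducing to it, and $D_G(A)$ is the set of lifts up to conjugation by $\Gamma^0(A)$. We write $Z(\rho)$ for the centralizer of $\rho(G)$ in $\Gamma^0(A)$. Over a $k$-algebra, extension of scalars gives the {\it constant} lift. In inductions on the length of $A$, $\eps$ generates an ideal of length one.

Put $i(g)=\ord_t(gt-t)$ and $G_l=\{g\in G,\ i(g)>l\}$. A {\it jump} is an integer $l$ with $G_l\ne G_{l+1}$, and the {\it conductor} is the largest jump. Put
$$d_G=\sum_{g\neq1}i(g),\qquad c_G=\lceil d_G/|G|\rceil,$$
and define $d_N,c_N,d_Q,c_Q$ in the same way, using $\ord_y$ for $Q$. If $k[[t]]^G=k[[x]]$, then $d_G=\ord_t(dx/dt)$ is the exponent of the different (\cite{Se} III, IV).

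Automorphisms act by conjugation on $\Theta_t=k[[t]]\partial_t$ and $\Theta_y=k[[y]]\partial_y$. Explicitly $g(h\partial_t)=g(h)\,(gt)'^{-1}\partial_t$. It follows that
\begin{equation}\label{shift}
(g-1)\,t^j\Theta_t\subset t^{j+l}\Theta_t\qquad(l\geq1,\ g\in G_l,\ j\in\Z).
\end{equation}
The tangent space of $D_G$ is $H^1(G,\Theta_t)$, a cocycle $\xi$ giving the lift $g\mapsto(1+\eps\xi_g)g$.

\begin{lemma}\label{basic}
Let $\rho$ be a lift over $A$ of the action of $N$, and let $y=\prod_{s\in N}\rho(s)t$.\\
i. One has $A[[t]]^N=A[[y]]$. Hence invariants commute with base change in $\C$.\\
ii. Two elements of $\Gamma(A)$ with the same reduction and the same value on $y$ are equal.\\
iii. Restriction identifies $\Theta_t^N$ with $y^{c_N}\Theta_y$. The orders $\ord_t\theta(t)$ of the nonzero $\theta\in\Theta_t^N$ are the integers $\geq0$ congruent to $-d_N$ modulo $|N|$.
\end{lemma}
\begin{proof}
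Assertion i. is the local form (\cite{By} \S3) of the base change theorem of Bertin and M\'ezard (\cite{BM2} Theorem 1.1). Over $k$ it holds because the norm $y$ has order $|N|$. By induction, an invariant lies in $A[[y]]+\eps\,k[[t]]^N=A[[y]]$.

For ii., we may assume by induction that the two elements are $\varphi$ and $\varphi(1+\eps\theta)$ with $\theta\in\Theta_t$. Then $\theta(\bar y)=0$, so $\theta=0$ since $d\bar y/dt\neq0$. For iii., note that $\theta\mapsto\theta(\bar y)$ is an $N$-equivariant isomorphism from $\Theta_t$ onto $t^{d_N}k[[t]]$.
\end{proof}

Assertion i. defines $\ind$. An element $g\in G$ acts on $D_N(A)$ by sending $\rho$ to $s\mapsto r\rho(g^{-1}sg)r^{-1}$, where $r\in\Gamma(A)$ is any element with $\bar r=g$. This action factors through $Q$. The next lemma is also known (\cite{BM2} \S4, \cite{By} \S3).

\begin{lemma}\label{tangent}
The kernel of $\res$ on $H^1(G,\Theta_t)$ consists of the classes of the cocycles $\xi:Q\rightarrow\Theta_t^N$. The map $\ind$ sends such a class to the class of $\xi$ in $H^1(Q,\Theta_y)$.
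\end{lemma}
\begin{proof}
The first statement is the inflation-restriction sequence. In the corresponding lift $N$ acts by its constant lift, and $g$ acts on the invariants $k[\eps][[y]]$ by $(1+\eps\xi_g)g$.
\end{proof}

\subsection{A bound for the conductor}\label{bound}
The idea is that $\Theta_t^G$ always contains a vector field of order less than $|G|$. If $D_G$ is pro-representable, this field integrates to an automorphism acting trivially on $H^1(G,\Theta_t)$. An interpolation argument shows that this is impossible when a jump is large.

\begin{proof}[Proof of theorem \ref{thC}]
Put $n=|G|$. We may assume that there is a positive jump. By lemma \ref{basic} iii., there is $\theta\in\Theta_t^G$ with $\ord_t\theta(t)\leq n-1$. Apply lemma \ref{hull} i. to the constant lifts over the rings $k[a]/(a^r)$, starting from $1+a\theta$. In the limit we get a $k[[a]]$-automorphism $\varphi$ of $k[[a,t]]$ which commutes with $G$ and satisfies
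$$\varphi\equiv1+a\theta\pmod{a^2}.$$
For $g\neq1$, the elements $gh-h$, $h\in k[[a,t]]$, generate the ideal $(t^{i(g)})$. So $\varphi$ preserves this ideal and its radical $(t)$. Hence $\varphi$ extends to $k'[[t]]$, where $k'=k((a))$. Put $\Theta'=k'[[t]]\partial_t$.

Fix a jump $l\geq1$ and $\sigma\in G$ with $i(\sigma)=l+1$. We claim that every cocycle $\xi:G\rightarrow\Theta_t$ satisfies
\begin{equation}\label{trivial}
(\varphi-1)\xi_\sigma\in t^l\Theta'.
\end{equation}
Indeed, consider the lift $g\mapsto(1+\eps\xi_g)g$ over $k[\eps,a]/(\eps^2,a^r)$. By lemma \ref{hull} i., it commutes with an automorphism $(1+\eps\eta)\varphi$, where $\eta\in\Theta_t\otimes k[a]/(a^r)$. This means that $(\varphi-1)\xi_g\equiv(g-1)\eta$ modulo $a^r$. Take $g=\sigma$, use (\ref{shift}), and let $r$ tend to infinity.

Let $S$ be a set of representatives of $G/G_l$ containing $1$, and put
$$q=|S|,\qquad T=\sum_{g\in S}g,\qquad\delta=\sum_{g\in S,\ g\neq1}i(g).$$
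Let $h\in t^{-l}\Theta_t$. By (\ref{shift}), $h$ is $G_l$-invariant modulo $\Theta_t$, so $Th$ is $G$-invariant modulo $\Theta_t$. Thus $g\mapsto(g-1)Th$ is a cocycle with values in $\Theta_t$, and (\ref{trivial}) gives
$$(\varphi-1)(\sigma-1)Th\in t^l\Theta'.$$
Expand this operator as $\sum_\psi\pm\psi$, where $\psi$ runs through the list $g,\sigma g,\varphi g,\varphi\sigma g$ ($g\in S$). Apply it to $h=t^jh_0$, where $h_0=t^{-l}\partial_t$ and $j\geq0$. Taking linear combinations, we obtain
$$\sum_\psi\pm P(\psi t)\,\psi(h_0)\in t^l\Theta'$$
for every polynomial $P(X)$ with coefficients in $k'[[t]]$. Choose $P=\prod(X-\psi t)$, the product being over all members of the list except the member $g=1$. Only the term $P(t)h_0$ survives, so $\ord_tP(t)\geq2l$.

We now bound the orders of the factors of $P(t)$. The factor of $\sigma$ has order $l+1$. For $g\in S$, $g\neq1$, the factors of $g$ and $\sigma g$ both have order $i(g)$, since $i$ is constant on each nontrivial coset of $G_l$. For any $g\in G$, the coefficient of $a$ in $\varphi gt-t$ is $\theta(t)(gt)'$, so $\varphi gt-t$ has order at most $n-1$ in $k'[[t]]$. Therefore $2l\leq l+1+2\delta+2q(n-1)$, that is
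\begin{equation}\label{jump}
l\leq1+2\delta+2q(n-1).
\end{equation}

Let $u(v)=\frac1n\sum_{g\in G}\min(i(g),v+1)-1$ be Herbrand's function (\cite{Se} IV \S3). Let $l'$ be the positive jump preceding $l$, or $0$ if there is none. Then
$$q\,(u(l)+1)=\delta+l+1,\qquad q\,(u(l')+1)=\delta+l'+1.$$
By (\ref{jump}),
$$q\,(u(l)+1)\leq3\delta+2+2q(n-1)<3q\,(u(l')+1)+2q(n-1),$$
whence $u(l)+n<3(u(l')+n)$. Suppose there are $s$ positive jumps, and let $l$ be the last. Since $u(0)=0$ we get $u(l)+n<3^sn$, and so
$$l<q\,(u(l)+1)\leq3^sn^2.$$
Finally $2^s\leq n$, so $3^s\leq n^2$.
\end{proof}

\subsection{A norm criterion}\label{norms}
Given a lift $\rho$ over $A$, put $f_g=\rho(g)t-t$, and let $x$ be the norm of $t$ under $G$. We write $\sim$ for equality up to a unit. The ideal $(f_g)$ is generated by all the $\rho(g)h-h$. So it depends only on the subgroup $\langle g\rangle$, and it is stable under every automorphism commuting with $\rho(g)$. In $A[[t,X]]$ we have
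\begin{equation}\label{factor}
x(t+X)-x(t)\sim\prod_{g\in G}(X-f_g).
\end{equation}
Indeed the left side vanishes at each $X=f_g$, the differences of the $f_g$ are not zero divisors, and both sides have order $|G|$ in $X$ modulo $(\m_A,t)$.

\begin{prop}\label{criterion}
Let $\tau\in G$ satisfy $i(\tau)<|G|$. Assume that for every lift:\\
i. $f_g$ divides $f_\tau$ for all $g\neq1$;\\
ii. $f_\tau\prod_{g\neq1}f_g\sim\Delta$ for some invariant $\Delta\in A[[x]]$.\\
Then $D_G$ is pro-representable.
\end{prop}
\begin{proof}
The argument is a form of Krasner's lemma. Put $X=f_\tau w$ in (\ref{factor}). By i. and ii.,
$$x(t+f_\tau w)-x(t)=\Delta\,w\,U(w)$$
for a unit $U$ of $A[[t,w]]$. The map $w\mapsto wU(w)$ permutes the nilpotent ideal $\m_A[[t]]$. So for each $h\in\m_A[[x]]$ there is $\varphi_h\in\Gamma^0(A)$ with $\varphi_h(x)=x+\Delta h$. It is unique by lemma \ref{basic} ii. Its conjugates under $\rho(G)$ satisfy the same equation, hence $\varphi_h\in Z(\rho)$.

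Let us show that every $\varphi\in Z(\rho)$ has this form. By induction on the length, $\varphi=(1+\eps\theta)\varphi_h$ for some $h$ and some $\theta\in\Theta_t^G$. The order of $\bar\Delta$ is $d_G+i(\tau)$. It is a multiple of $|G|$ lying between $d_G$ and $d_G+|G|-1$, so $\bar\Delta\sim\bar x^{c_G}$. By lemma \ref{basic} iii., $\theta(\bar x)=\bar\Delta h'$ with $h'\in k[[\bar x]]$. Hence $\varphi=\varphi_{h+\eps h'}$.

Since $h$ lifts along any surjection of $\C$, so does $\varphi_h$. Apply lemma \ref{hull} i.
\end{proof}

Condition i. will be checked with the following lemma.

\begin{lemma}\label{divide}
Let $\alpha,\beta\in\Gamma(A)$ commute. If $2\leq i(\bar\alpha)\leq i(\bar\beta)$ and $i(\bar\alpha)<p$, then $\alpha t-t$ divides $\beta t-t$.
\end{lemma}
\begin{proof}
Put $f=\alpha t-t$, $h=\beta t-t$ and $j=i(\bar\alpha)$. The case $A=k$ is clear. By induction $h=bf+\eps r$, with $b\in A[[t]]$ and $r\in k[t]$ of degree less than $j$. Commutation gives $\beta f-f=\alpha h-h$. Modulo $f^2$, Taylor's formula gives
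$$\beta f-f\equiv bff'+\eps r\,\bar f'(\bar\beta t),\qquad\alpha h-h\equiv bff'+\eps r'\bar f.$$
As $A[[t]]/(f^2)$ is free over $A$, we get $r\bar f'(\bar\beta t)-r'\bar f\in(t^{2j})$. Suppose $r\neq0$, and let $\lambda t^j$ and $\mu t^e$ be the lowest terms of $\bar f$ and $r$. The coefficient of $t^{e+j-1}$ in the last expression is $(j-e)\lambda\mu$. It is nonzero since $0<j-e<p$, and $e+j-1<2j$. This is a contradiction.
\end{proof}

\section{D\'evissage}
\subsection{Tame quotients}\label{tame}
The ``if'' part of theorem \ref{thA} is the next proposition. For pro-representable $D_N$ it is due to Byszewski (\cite{By} \S2).

\begin{prop}\label{proptame}
If $|Q|$ is prime to $p$, then $\res:D_G\rightarrow D_N^Q$ is an isomorphism, and d\'evissage holds.
\end{prop}
\begin{proof}
Let $\rho$ be a lift of the action of $N$ over $A$. Let $E$ be the group of those $r\in\Gamma(A)$ such that $\bar r\in G$ and $r\rho(s)r^{-1}=\rho(\bar rs\bar r^{-1})$ for all $s\in N$. The class of $\rho$ is fixed by $Q$ exactly when $E\rightarrow G$ is onto. In that case we have an extension
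$$1\rightarrow Z(\rho)\rightarrow E/\rho(N)\rightarrow Q\rightarrow1,$$
whose splittings correspond to the lifts of $G$ extending $\rho$. Congruence modulo the powers of $\m_A$ gives a finite filtration of $Z(\rho)$ by normal subgroups of $E$, with abelian quotients killed by $p$. These quotients have no $Q$-cohomology in degrees $1$ and $2$. As in the Schur--Zassenhaus theorem, splittings therefore exist and are conjugate under $Z(\rho)$. This says that $\res$ is bijective.

The same result for the pair $(Q,1)$ shows that $D_Q$ is the one-point functor, which is pro-represented by $W(k)$. Take this functor for $F$.
\end{proof}

\subsection{Wild quotients}\label{wild}
\begin{prop}\label{forces}
If d\'evissage holds and $d_N\geq|N|\,d_Q$, then $D_Q$ is pro-representable.
\end{prop}
\begin{proof}
We first show that $H^1(Q,\Theta_t^N)\rightarrow H^1(Q,\Theta_y)$ is zero (compare the effective Hilbert 90 of \cite{By} \S3). Choose $b$ of trace $1$ in the inverse different $y^{-d_Q}k[[y]]$. For a cocycle $\xi$ with values in $\Theta_t^N=y^{c_N}\Theta_y$, put $\eta=-\sum_{h\in Q}h(b)\xi_h$. Then $\xi_g=(g-1)\eta$, and $\eta\in\Theta_y$ because $c_N\geq d_Q$.

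Let $\zeta\in D_Q(k[\eps])$ map to zero in $F(k[\eps])$. Then $(0,\zeta)$ is a tangent vector of the fibered product in (\ref{dev}). By smoothness it comes from a class $\xi\in H^1(G,\Theta_t)$ with $\res\xi=0$ and $\ind\xi=\zeta$. Lemma \ref{tangent} and the first paragraph give $\zeta=0$. So the tangent map of $D_Q\rightarrow F$ is injective, and lemma \ref{hull} ii. applies.
\end{proof}

Together with theorem \ref{thC}, this gives:

\begin{corollary}\label{fails}
D\'evissage fails for every local action such that $d_N\geq|N|\,d_Q$ and the conductor of $Q$ is at least $|Q|^4$.
\end{corollary}

It remains to construct such actions. Raising the conductor by twisting is a standard device; see for instance \cite{Pr}.

\begin{lemma}\label{exist}
If $G$ has a local action and $p$ divides both $|N|$ and $|Q|$, then $G$ has a local action satisfying the hypotheses of corollary \ref{fails}.
\end{lemma}
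\begin{proof}
Since $k$ is algebraically closed, a local action amounts to a $G$-Galois extension $L$ of $K=k((x))$. Let $e\geq|Q|^4$ be prime to $|G|$. Adjoining $x^{1/e}$ to both fields preserves the Galois group and replaces $k((y))$ by $k((y^{1/e}))$. For $g\in Q$ of $p$-power order, $g(y^{1/e})/y^{1/e}$ is the $e$-th root of $gy/y$ with constant term $1$. So the conductor of $Q$, which is positive, is multiplied by $e$. We may thus assume that it is at least $|Q|^4$. We now make $d_N$ arbitrarily large without changing $L^N/K$.

Let $P=G_1$ be the Sylow $p$-subgroup. The intersection of $N$ with the center of $P$ is nontrivial and normal in $G$. Let $V$ be a minimal normal subgroup of $G$ inside it. It is a simple $\F_p[G/P]$-module, and $G/P$ is cyclic. So we may identify $V$ with a finite field $\F_q\subset k$, on which $G$ acts through a character $\chi:G/P\rightarrow\F_q^*$.

Write $K_1=L^P=k((z))$, where $G/P$ acts on $z$ through a faithful character. There are arbitrarily large integers $m$ prime to $p$ such that $g(z^{-m})=\chi(g)^{-1}z^{-m}$ for all $g\in G$. Let $w^q-w=z^{-m}$, and let $\pi:\Gal(K^{\rm sep}/K)\rightarrow G$ be the surjection defining $L$. Then
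$$f(\gamma)=\chi(\pi\gamma)\,\gamma(w)-w$$
is a continuous cocycle with values in $\F_q=V$. Hence $\pi'(\gamma)=f(\gamma)\pi(\gamma)$ is a homomorphism to $G$, congruent to $\pi$ modulo $V$.

The extension $K_1(w)/K_1$ has group $\F_q$ and the single upper jump $m$. Take $m$ larger than the upper jumps of $L/K_1$. The $m$-th upper ramification group of $\Gal(K^{\rm sep}/K_1)$ is then killed by $\pi$, and is mapped onto $V$ by $\pi'$. So $\pi'$ is surjective and defines a new local action. The fixed fields of $N$ and $P$ are unchanged, and $V$ is now the $m$-th upper ramification group of $P$. Thus $i(s)>m$ for $s\in V$, and $d_N>m$.
\end{proof}

Proposition \ref{proptame}, corollary \ref{fails} and lemma \ref{exist} prove theorem \ref{thA}.

\subsection{Pro-representable counterexamples}\label{examples}
For a $k$-algebra $A\in\C$, let $\Phi(A)\subset D_G(A)$ be the set of classes whose images under $\res$ and $\ind$ are the constant classes. The pair of constant classes comes from the constant lift of $G$, so it lies in any fibered product as in (\ref{dev}). Hence, if (\ref{dev}) is smooth for some functor $F$, pro-representable or not, then $\Phi$ takes surjections to surjections.

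\begin{prop}\label{fibre}
Assume that $N\neq1$, that $|Q|$ does not divide $d_Q$, and that
$$d(gy)/dy\equiv1\pmod{y^{c_N}}\qquad\mbox{for all }g\in Q.$$
Then (\ref{dev}) is not smooth for any functor $F$.
\end{prop}
\begin{proof}
The cocycle $\xi_g=(g-1)\partial_y$ takes its values in $y^{c_N}\Theta_y=\Theta_t^N$. By lemma \ref{tangent}, it defines an element $\kappa\in\Phi(k[a]/(a^2))$. Choose $s\neq1$ in $N$ and $g_0\neq1$ in $Q$. Put
$$j=i(s),\qquad b=\ord_y(g_0y-y),\qquad A=k[a]/(a^{j(b+1)}).$$
We show that $\kappa$ does not lift to $\Phi(A)$.

Suppose it does, and choose a representative $\rho$ which is the constant lift on $N$. Modulo $a^2$, $\rho$ is given by a cocycle cohomologous to $\xi$ and vanishing on $N$. This cocycle is $g\mapsto\xi_g+(g-1)\eta$ with $\eta\in\Theta_t^N$. Since $\ind\rho$ is the constant class, there is an automorphism $\beta$ of $A[[y]]$, with $\beta\equiv1+a\zeta$ modulo $a^2$ for some $\zeta\in\Theta_y$, such that
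$$\rho(g)|_{A[[y]]}=\beta^{-1}g\beta\qquad(g\in G).$$
Comparing first order terms shows that $\zeta-\partial_y-\eta$ is $Q$-invariant. As $|Q|$ does not divide $d_Q$, it lies in $y\Theta_y$ by lemma \ref{basic} iii. So does $\eta$, since $c_N\geq1$. Hence the constant term $y_0$ of $\beta^{-1}(y)$ satisfies $y_0\equiv-a$ modulo $a^2$.

On the other hand $g^{-1}\rho(g)$ commutes with $s$, so it preserves the ideal $(st-t)=(t^j)$. So does $\rho(g)$. The constant term of $\rho(g)t$ therefore has zero $j$-th power, and is divisible by $a^{b+1}$. Now work modulo $a^{b+1}$. Then $\rho(G)$ fixes the section $t=0$, hence also the section $y=0$. It follows that the constant action of $Q$ fixes the section $y=y_0$. Thus $g_0y-y$ vanishes at $y_0$, which means that $y_0^b=0$ in $k[a]/(a^{b+1})$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thB}]
First note that proposition \ref{criterion} applies to a group $\langle\tau\rangle$ of order $p$ with $i(\tau)<p$. Indeed $f_g\sim f_\tau$ for all $g\neq1$, and one takes for $\Delta$ the norm of $f_\tau$. We use this for conductor $1$ with $p\geq3$ (a case of \cite{BC}), and for conductor $2$ with $p\geq5$ (proved in \cite{BCK} for $p=5$).\\

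\noindent{\it The case $p=2$.} Let $G=\F_{64}$ act by $t\mapsto t/(1+\lambda t)$, $\lambda\in G$, and let $N$ be a subgroup of order $8$. The group $Q$ acts by translations on $1/y=\prod_{\lambda\in N}(1/t+\lambda)$. The three actions have conductor $1$ and groups of order at least $8$, so the three functors are pro-representable by \cite{BC}. We have $d_N=d_Q=14$ and $c_N=2$. The derivative of $y/(1+\mu y)$ is $(1+\mu y)^{-2}$, which is $1$ modulo $y^2$. So proposition \ref{fibre} applies.\\

\noindent{\it The case $p$ odd, $G$ cyclic of order $2p$.} Let $G$ be generated by
$$\tau t=t(1+t^2)^{-1/2},\qquad\iota t=-t,$$
and let $N=\langle\iota\rangle$. Then $c_N=1$, and $Q$ has order $p$ and conductor $1$, so $d_Q=2(p-1)$. Proposition \ref{fibre} applies. The functor $D_Q$ is pro-representable, and so is the one-point functor $D_N$.

In any lift of $G$, replacing $t$ by $(t-\rho(\iota)t)/2$, we may assume $\rho(\iota)t=-t$. Then $\rho(\tau)t$ is an odd series. So $t$ divides $f_\tau$, and $f_g\sim t$ for $g\notin\langle\tau\rangle$. Thus $f_\tau\prod_{g\neq1}f_g\sim(tf_\tau)^p$. The element $tf_\tau$ is fixed by $\iota$ and generates a $G$-stable ideal, so its norm under $\langle\tau\rangle$ can serve as $\Delta$. Since $i(\tau)=3<2p$, $D_G$ is pro-representable by proposition \ref{criterion}.\\

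\noindent{\it The case $p\geq5$, $G=(\Z/p)^2$.} Consider the extension of $k((x))$ given by
$$v^p-v=x^{-1},\qquad w^p-w=x^{-2}.$$
Its group is generated by $\sigma:(v,w)\mapsto(v+1,w)$ and $\tau:(v,w)\mapsto(v,w+1)$. The upper jumps are $1$ and $2$, and the lower jumps are $1$ and $p+1$. So $i(\tau)=p+2$, and $i(g)=2$ for $g\notin\langle\tau\rangle$. Let $N=\langle\sigma\rangle$. Then $N$ and $Q$ have conductors $1$ and $2$, so $D_N$ and $D_Q$ are pro-representable. Moreover $c_N=2$ and $d_Q=3(p-1)$, so proposition \ref{fibre} applies.

Let $\rho$ be a lift of $G$. By lemma \ref{divide}, $f_g\sim f_\sigma$ for $g\notin\langle\tau\rangle$, and $f_\sigma$ divides $f_\tau$. All the ideals $(f_g)$ are $G$-stable since $G$ is abelian. Formula (\ref{factor}) for $N$, at $X=f_\tau$, gives
$$\rho(\tau)y-y\sim\prod_{s\in N}\rho(s)(f_{s^{-1}\tau})\sim f_\tau f_\sigma^{\,p-1}.$$
The norm $\Delta$ of $\rho(\tau)y-y\in A[[y]]$ under $Q$ is $G$-invariant, and
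$$\Delta\sim f_\tau^{\,p}f_\sigma^{\,p^2-p}\sim f_\tau\prod_{g\neq1}f_g.$$
Since $p+2<p^2$, $D_G$ is pro-representable by proposition \ref{criterion}.
\end{proof}

\section{The versal ring as a ring of coinvariants}\label{coinv}
The class $\kappa$ in proposition \ref{fibre} translates the $N$-cover relative to the action of $Q$, and neither $D_N$ nor $D_Q$ sees this motion. Once the position of the cover is recorded, a d\'evissage always exists. If $Q$ acts on a ring $B$, write $B_Q$ for the quotient of $B$ by the ideal generated by the elements $gb-b$.

\begin{theorem}\label{thD}
For every local action of $G$ and every normal subgroup $N$, the group $Q$ acts by $R_Q$-automorphisms on
$$B=(R_N\widehat\otimes_{W(k)}R_Q)[[X_1,\ldots,X_{c_N}]],$$
through formula (\ref{action}) below, and $B_Q\simeq R_G[[T_1,\ldots,T_{c_G-c_Q}]]$.
\end{theorem}
\begin{proof}
Let $j_0:k[[y]]\rightarrow k[[t]]$ be the inclusion. Over $A\in\C$, consider the pairs $(\rho,j)$, where $\rho$ is a lift of the action of $N$ and $j:A[[y]]\rightarrow A[[t]]^{\rho(N)}$ is an isomorphism reducing to $j_0$. Here $y$ is an indeterminate. By lemma \ref{basic} i., giving $j$ amounts to giving an invariant element lifting $j_0(y)$, and such elements lift along surjections. The group $\Gamma^0(A)$ acts by $r(\rho,j)=(r\rho r^{-1},rj)$. Let $M(A)$ be the set of orbits. The morphism $M\rightarrow D_N$ is smooth.

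The action on pairs is free by lemma \ref{basic} ii. Hence $M(A'\times_AA'')=M(A')\times_{M(A)}M(A'')$ when $A''\rightarrow A$ is onto. The kernel of the tangent map of $M\rightarrow D_N$ is $\Theta_y/\Theta_t^N$, of dimension $c_N$. By Schlessinger's criterion \cite{Sc} and lemma \ref{hull} iv., $M$ is pro-represented by $R_N[[X_1,\ldots,X_{c_N}]]$.

Fix a versal lift $\nu$ of the action of $Q$ over $R_Q$, and let $\nu_\chi$ be its image under $\chi:R_Q\rightarrow A$. The ring $B$ pro-represents the classes of triples $(\rho,j,\chi)$. For $g\in G$, choose $r\in\Gamma(A)$ with $\bar r=g$ and put
\begin{equation}\label{action}
g\cdot(\rho,j,\chi)=\big(s\mapsto r\rho(g^{-1}sg)r^{-1},\ \ r\,j\,\nu_\chi(g)^{-1},\ \ \chi\big).
\end{equation}
The resulting class does not depend on $r$, and this defines an action of $G$. The subgroup $N$ acts trivially, as one sees by taking $r=\rho(g)$. The fixed subfunctor is pro-represented by $B_Q$.

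A class is fixed if and only if each $g\in G$ has a lift $r_g\in\Gamma(A)$ with
$$r_g\rho(s)r_g^{-1}=\rho(gsg^{-1}),\qquad r_g\,j=j\,\nu_\chi(g).$$
By lemma \ref{basic} ii., the second equation determines $r_g$. So $g\mapsto r_g$ is a homomorphism extending $\rho$. Thus $B_Q$ classifies the triples $(\tilde\rho,j,\chi)$, where $\tilde\rho$ is a lift of the action of $G$ and $j^{-1}\tilde\rho j=\nu_\chi$.

Let us show that forgetting $(j,\chi)$ is a smooth morphism to $D_G$. Let $(\tilde\rho,j,\chi)$ be a triple over $A$, let $A'\rightarrow A$ be onto, and let $\tilde\rho'$ be a lift over $A'$ whose class reduces to that of $\tilde\rho$. After conjugation, $\tilde\rho'$ reduces to $\tilde\rho$. Lift $j$ to $j'$. By lemma \ref{hull} iii. for $Q$, there are a lift $\chi'$ of $\chi$ and an automorphism $\beta$ of $A'[[y]]$, trivial over $A$, with $\beta^{-1}j'^{-1}\tilde\rho'j'\beta=\nu_{\chi'}$. Then $(\tilde\rho',j'\beta,\chi')$ is the required triple.

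Finally, consider a tangent vector with $\tilde\rho$ constant. Then $\chi$ is the zero tangent vector, and $j=j_0(1+\eps\zeta)$ with $\zeta\in\Theta_y^Q$ determined modulo $\Theta_t^G$. By lemma \ref{basic} iii., these vectors form a space of dimension $c_G-c_Q$. Lemma \ref{hull} iv. ends the proof.
\end{proof}

\section{Appendix}
The following facts are standard in Schlessinger's theory (\cite{Sc}). We state them in the form used above.

\begin{lemma}\label{hull}
Let $\nu$ be a versal lift over $R_G$ of a local action of $G$.\\
i. $D_G$ is pro-representable if and only if $Z(\rho)\rightarrow Z(\rho\otimes A)$ is onto for every surjection $A'\rightarrow A$ and every lift $\rho$ over $A'$.\\
ii. If some morphism from $D_G$ to a pro-representable functor is injective on tangent spaces, then $D_G$ is pro-representable.\\
iii. Let $A'\rightarrow A$ be onto, let $\chi:R_G\rightarrow A$, and let $\rho$ be a lift over $A'$ reducing to $\nu_\chi$. There are a lift $\chi'$ of $\chi$ and $\beta\in\ker(\Gamma(A')\rightarrow\Gamma(A))$ with $\beta^{-1}\rho\beta=\nu_{\chi'}$.\\
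iv. If the functor pro-represented by $B$ has a smooth morphism to $D_G$, whose tangent map has a kernel of dimension $e$, then $B\simeq R_G[[T_1,\ldots,T_e]]$.
\end{lemma}
\begin{proof}
i. As $D_G$ has a hull, it is pro-representable if and only if the maps
$$D_G(A'\times_AA')\rightarrow D_G(A')\times D_G(A')$$
are injective (\cite{Sc} Theorem 2.11). Assume that they are. Lift $\varphi\in Z(\rho\otimes A)$ to $\varphi'\in\Gamma^0(A')$. The lifts $(\rho,\rho)$ and $(\rho,\varphi'\rho\varphi'^{-1})$ over $A'\times_AA'$ have the same image, so some $(\alpha,\beta)\in\Gamma^0(A'\times_AA')$ conjugates the first to the second. Then $\alpha\beta^{-1}\varphi'\in Z(\rho)$ lifts $\varphi$.

Conversely, let $\alpha$ and $\beta$ conjugate the components of a lift $(\rho_1,\rho_2)$ to those of another lift. Over $A$, the element $\beta^{-1}\alpha$ centralizes $\rho_2\otimes A$. Lift it to $\gamma\in Z(\rho_2)$. Then $(\alpha,\beta\gamma)$ lies in $\Gamma^0(A'\times_AA')$ and conjugates the two lifts.

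ii. Let $R$ pro-represent the target. The map $R\rightarrow R_G$ is onto on cotangent spaces relative to $W(k)$, hence onto. So the surjection ${\rm Hom}(R_G,A)\rightarrow D_G(A)$ is also injective.

iii. By induction we may assume that the kernel $I$ of $A'\rightarrow A$ is killed by $\m_{A'}$. By versality $\chi$ has a lift $\chi'$. The lifts $\nu_{\chi'}$ and $\rho$ differ by a cocycle with values in $\Theta_t\otimes I$. We can translate $\chi'$ by any element of $H^1(G,\Theta_t)\otimes I$, and this translates the class of the cocycle by the same element. So we can make the cocycle a coboundary, which gives $\beta$.

iv. Every versal ring is a power series ring over the minimal one (\cite{St} Tag 06T5). The number of variables is read off from tangent spaces.
\end{proof}

\end{document}
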